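\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\title{On values of $\phi(n)$ and $\sigma(n)$ outside the range of Carmichael's function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\V}{\mathscr V}
\newcommand{\A}{\mathscr A}
\newcommand{\D}{\mathscr D}
\newcommand{\J}{\mathscr J}
\newcommand{\K}{\mathscr K}
\newcommand{\Pp}{\mathscr P}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\rho}{\varrho}

\begin{document}

\begin{abstract}
Let $\phi$, $\sigma$ and $\lambda$ denote Euler's function, the sum-of-divisors function and Carmichael's function. Banks, Friedlander, Luca, Pappalardi and Shparlinski showed that at least $x/(\log x)^{3/2+o(1)}$ of the totients up to $x$ are not values of $\lambda$. We prove that the number of such totients is asymptotic to $\mathfrak c\,x/\log x$ for a constant $\mathfrak c>0$. In particular, almost every $\phi$-value is a $\lambda$-value. Using a recent theorem of Hughes, we also show that the proportion of $\sigma$-values up to $x$ that are not $\lambda$-values is $(\log\log x)^{-\kappa+o(1)}$, where $\kappa=1.6122\ldots$.
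\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of results}
If $f$ is an arithmetic function with values in $\mathbf N$, we write $\V_f$ for its range and $V_f(x)$ for the number of elements of $\V_f$ not exceeding $x$. Three functions will concern us: Euler's function $\phi$, the sum-of-divisors function $\sigma$, and Carmichael's function $\lambda$. Thus $\phi(n)$ is the order of the group $(\mathbf Z/n\mathbf Z)^\times$ and $\lambda(n)$ is its exponent. After work of Pillai \cite{Pi}, Erd\H os \cite{Er}, Maier and Pomerance \cite{MP} and others, Ford \cite{Fo} proved that for $f\in\{\phi,\sigma\}$,
\begin{equation}\label{eq:ford}
V_f(x)\asymp \frac{x}{\log x}\,Y(x),
\end{equation}
where, with $\log_k$ standing for the $k$-fold logarithm,
\[
Y(x):=\exp\bigl(C(\log_3x-\log_4x)^2+D\log_3x-(D+\tfrac12-2C)\log_4x\bigr).
\]
The constants are $D=2.1769\ldots$ and $C=1/(2|\log\rho|)$, where $\rho=0.542598\ldots$ is the solution in $(0,1)$ of
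\[
\sum_{n\ge1}\bigl((n+1)\log(n+1)-n\log n-1\bigr)\rho^n=1.
\]
For $f=\phi$, the recent preprint \cite{OA1} sharpens \eqref{eq:ford} to an asymptotic formula. The range of $\lambda$ is larger, but it too has density zero \cite{EPS}. Improving on \cite{FL,LP}, Ford, Luca and Pomerance \cite{FLP} showed that $V_\lambda(x)=x/(\log x)^{0.08607\ldots+o(1)}$.

How often is the order of one group $(\mathbf Z/n\mathbf Z)^\times$ the exponent of another? Every shifted prime $p-1$ is both an order and an exponent, while $1936=\phi(23\cdot 89)$ is the least totient that is not a $\lambda$-value. Put
\[
V_f^*(x):=\#\{v\le x: v\in\V_f,\ v\notin\V_\lambda\}.
\]
The comparison of $\V_\phi$ with $\V_\lambda$ was begun by Banks, Friedlander, Luca, Pappalardi and Shparlinski \cite{BFLPS}, whose results include the following.

\begin{thmA}
As $x\to\infty$,
\[
V_\phi^*(x)\ge\frac{x}{(\log x)^{3/2+o(1)}},\qquad
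V_\phi(x)-V_\phi^*(x)\ge\frac{x}{\log x}\exp\bigl((C+o(1))(\log_3x)^2\bigr).
\]
\end{thmA}

These bounds allow the exponent of $\log x$ in $V_\phi^*(x)$ to lie anywhere between $1$ and $3/2$. They are consistent with almost all totients being $\lambda$-values, and also with almost none being $\lambda$-values. We know of no later improvement. Our first theorem settles both questions.

\begin{thm}\label{thm:phi}
There is a constant $\mathfrak c>0$ such that, as $x\to\infty$,
\[
V_\phi^*(x)\sim \mathfrak c\,\frac{x}{\log x}.
\]
In particular, the number of common values of $\phi$ and $\lambda$ up to $x$ is asymptotic to $V_\phi(x)$.
\end{thm}

The constant is given by the convergent series
\begin{equation}\label{eq:c}
\mathfrak c=\sum_{d\in\V_\phi}\frac{\delta(d)}{d},
\end{equation}
where $\delta(d)$ is the relative density of the primes $p$ for which $d(p-1)\notin\V_\lambda$.

Almost all $\sigma$-values are also $\lambda$-values, but here the exceptions are far more numerous. Let
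\begin{equation}\label{eq:beta}
\beta:=(1-\rho)\Bigl(\frac1{\log2}-1\Bigr)=0.20248\ldots,\qquad
\kappa:=\frac{\log\beta}{\log\rho}-1=1.6122\ldots.
\end{equation}

\begin{thm}\label{thm:sigma}
As $x\to\infty$,
\[
V_\sigma^*(x)=\frac{V_\sigma(x)}{(\log\log x)^{\kappa+o(1)}}.
\]
\end{thm}

Theorem \ref{thm:phi} and the lower bound in Theorem \ref{thm:sigma} rest only on sieve methods and published results. The upper bound in Theorem \ref{thm:sigma} also uses a theorem from a recent preprint of Hughes \cite{Hu}, which is stated as Theorem B in \S\ref{sec:many}.

\subsection{Sketch}
Roughly speaking, $v$ is a $\lambda$-value when each prime power $R\parallel v$ satisfies $R\mid q-1\mid v$ for some prime $q$. One expects to find such a prime if, for some large $y$, the number $v$ has many more than $\log y$ divisors below $y$ that are multiples of $R$. This requires about $(\log_2y)/\log2$ prime factors below $y$. The same threshold governs the size of $V_\lambda(x)$ in \cite{LP,FLP}.

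Let $v=\phi(n)$, and let $p_0>p_1$ be the two largest primes dividing $n$. Only the squarefull part of $v$ can keep $v$ out of $\V_\lambda$. If $p_1$ has size about $y$, then $(p_0-1)(p_1-1)$ normally has $2\log_2y$ prime factors below $y$, which is above the threshold. Lemma \ref{lem:key} shows that the required prime then exists, except with probability $O(\exp(-(\log_2y)^{1/11}))$. By \eqref{eq:ford}, summing over the remaining primes of $n$ costs only $\exp(O((\log_3y)^2))$. Hence nearly all exceptional totients have the form $d(p_0-1)$ with $d$ bounded. For fixed $d$, such numbers lie below the threshold. Whether they are $\lambda$-values is then decided, up to a set of small density, by congruence conditions on $p_0$. This leads to \eqref{eq:c}.

For a $\sigma$-value, even the largest prime factor of $v$ needs a new prime $q$. We show that, with negligible exceptions, what matters is whether $v$ has more or fewer than $(\log_2x)/\log 2$ prime factors. A normal $\sigma$-value has $(\log_2x)/(1-\rho)$ of them, and $\kappa$ measures the cost of the deviation.

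\subsection*{Notation}
The letters $p,q,r,\ell,P,Q$ are reserved for primes. Throughout, $x$ is large and
\[
L:=\log x,\qquad T:=\log_2x.
\]
We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$, and we call $n$ $y$-smooth if $P^+(n)\le y$. The functions $\omega$, $\Omega$, $\tau$, $\tau_k$ and $\Lambda$ have their usual meanings, and $\omega(n,y)$ counts the distinct primes $r\le y$ dividing $n$. In \S\S\ref{sec:prelim}--\ref{sec:phi}, implied constants depend only on the parameters shown as subscripts. In \S\S\ref{sec:many}--\ref{sec:sigma}, they may depend on any parameter declared to be fixed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Anatomical tools}
Say that an odd prime power $\ell^a\parallel v$ is \emph{covered} if either $\ell-1\mid v$, or $\ell^a\mid q-1\mid v$ for some prime $q$.

\begin{lem}\label{lem:cover}
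A natural number $v$ belongs to $\V_\lambda$ if and only if every odd prime power $\ell^a\parallel v$ is covered. If $v\in\V_\phi$, then every odd prime $\ell\parallel v$ is covered.
\end{lem}

\begin{proof}
Since $\lambda(n)$ is the least common multiple of the numbers $\lambda(p^j)$ with $p^j\parallel n$, we have $v\in\V_\lambda$ exactly when each $\ell^a\parallel v$ divides some $\lambda(p^j)$ that divides $v$. For $\ell=2$ we may use $\lambda(2^{a+2})=2^a$. For odd $\ell$, the cases $p=\ell$ and $p\ne\ell$ give the two alternatives in the definition. Finally, if $\ell\mid\phi(n)$, then either $\ell\mid n$ or $\ell\mid p-1$ for some $p\mid n$.
\end{proof}

Our upper bound sieve is a special case of a theorem of Pollack \cite[Theorem 1.1]{Po}. To obtain it, one removes, for each prime $r\le\sqrt N$ not dividing $E$, the $h$ nonzero classes modulo $r$ on which one of the forms vanishes.

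\begin{lem}\label{lem:sieve}
Let $F$ be multiplicative, with $0\le F(n)\le2^{\omega(n)}$. Let $h\in\{1,2\}$, and let $a_in+b_i$ $(1\le i\le h)$ be distinct linear forms with $a_i\in\mathbf N$ and $b_i=\pm1$. Put $E=\prod_i a_i\prod_{i<j}|a_ib_j-a_jb_i|$. For $N\ge2$,
\[
\sum_{\substack{n\le N\\ a_in+b_i\text{ prime }(1\le i\le h)}}F(n)\ll
\Bigl(\frac{E}{\phi(E)}\Bigr)^h\frac{N}{(\log N)^h}\exp\Bigl(\sum_{r\le N}\frac{F(r)-1}{r}\Bigr).
\]
\end{lem}

Let $2\le y\le N$. The exponential factor is $\asymp1/\log y$ when $F$ is the indicator function of $P^-(n)>y$, and it is $\asymp(\log y)^{\theta-1}$ when $F(n)=\theta^{\omega(n,y)}$ with $0<\theta\le2$. Taking $\theta=1\pm\epsilon$ gives the next lemma.

\begin{lem}\label{lem:normal}
For $0<\epsilon<1$ there is a $c(\epsilon)>0$ such that, for either sign and for $3\le y\le N$,
\[
\#\{p\le N:|\omega(p\pm1,y)-\log_2y|>\epsilon\log_2y\}\ll_\epsilon\frac{N}{(\log N)(\log y)^{c(\epsilon)}}.
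\]
\end{lem}

Call $v\le x$ \emph{typical} if $P^+(v)>x^{1/T}$, $\Omega(v)\le10T$, no squarefull divisor of $v$ exceeds $L^4$, and $v$ has no divisor $p(p-1)$ with $p>L^2$.

\begin{lem}\label{lem:typical}
All but $O(x/L^2)$ of the integers $v\le x$ are typical.
\end{lem}

\begin{proof}
For the first condition, use the estimate for smooth numbers in \cite{CEP}. For the second, use $\sum_{v\le x}(3/2)^{\Omega(v)}\ll xL^{1/2}$. For the last two, sum $x/m$ over the forbidden divisors $m$.
\end{proof}

We also need a lower bound sieve. Let $c_0>0$ be a small absolute constant and let $z$ be large. Call an even number $k\le z$ \emph{$z$-regular} if
\begin{equation}\label{eq:regular}
\#\{W<m\le2W: P^-(m)>z,\ km+1\text{ prime}\}\ge\frac{c_0W}{(\log z)^2}
\end{equation}
whenever $W\in[z^{12},z^{13}]$ is a power of $2$.

\begin{lem}\label{lem:regular}
The even numbers $k\le z$ that are not $z$-regular have reciprocal sum $O((\log z)^{-20})$.
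\end{lem}

\begin{proof}
Let $E^*(N;n)=\max_{t\le N}|\pi(t;n,1)-\operatorname{li}(t)/\phi(n)|$. By \cite[Lemma 2.3]{FLP}, the left side of \eqref{eq:regular} is at least
\[
\frac{c_1kW}{\phi(k)\log(kW)\log z}-2\sum_{n\le z^3}3^{\omega(n)}E^*(2kW;kn),
\]
where $c_1>0$ is absolute. Take $c_0=c_1/28$, so that the first term is at least twice the right side of \eqref{eq:regular}. Summed over the $k\le z$ in a dyadic interval $[M,2M)$, the second term is
\[
\ll\sum_{n\le z^4}\tau_4(n)E^*(4MW;n)\ll MW(\log z)^{-24},
\]
by the Bombieri--Vinogradov theorem with divisor weights \cite[Corollary 1]{FLP}. So \eqref{eq:regular} fails for $O(M(\log z)^{-22})$ of these $k$. There are $O((\log z)^2)$ pairs $M,W$.
\end{proof}

\subsection{Structural tools}
The following consequence of \eqref{eq:ford} is due to Ford and Pollack \cite[\S2]{FP}.

\begin{lem}\label{lem:recip}
For $f\in\{\phi,\sigma\}$ and large $y$,
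\[
\sum_{\substack{d\in\V_f\\P^+(d)\le y}}\frac1d\ll\frac{\log_2y}{\log_3y}\,Y(y)=\exp\bigl(O((\log_3y)^2)\bigr).
\]
\end{lem}

We will combine this with the relation
\begin{equation}\label{eq:scale}
Y(\exp(L^b))=Y(x)\,T^{-\log b/\log\rho+o(1)}\qquad(b>0\text{ fixed}),
\end{equation}
which follows from the definition of $Y$. The last result we need about value sets is contained in \cite[Theorems 12 and 14]{Fo}.

\begin{lem}\label{lem:fordomega}
For each fixed $\epsilon>0$, all but $o(V_\sigma(x))$ of the $\sigma$-values $v\le x$ satisfy $\Omega(v)\le(\frac1{1-\rho}+\epsilon)\log_2x$.
\end{lem}

\subsection{Probabilistic tools}
For an interval $I=(U,U']$ with $U\ge2$, put $\mu(I)=\sum_{r\in I}1/r$, so that $e^{\mu(I)}\asymp\log U'/\log U$. For $\theta>0$, let $\Pi_\theta(I)$ be the random integer $\prod_{r\in I}r^{N_r}$, where the $N_r$ are independent Poisson variables with means $\theta/r$. If $n=\prod_{r\in I}r^{n_r}$, then
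\begin{equation}\label{eq:mass}
\PP(\Pi_\theta(I)=n)=e^{-\theta\mu(I)}\frac{\theta^{\Omega(n)}}{n\prod_r n_r!}.
\end{equation}
This is at most $1/n$ when $\theta\le1$.

A \emph{random divisor} of $n$ is formed by retaining each of the $\Omega(n)$ prime factors of $n$ independently with probability $1/2$. For squarefree $n$, it is uniformly distributed over the divisors. The splitting property of the Poisson distribution gives the following.

\begin{lem}\label{lem:split}
Let $b,b'$ be random divisors of $S=\Pi_\theta(I)$, chosen independently once $S$ is given. Then $(b,b')$ has the law of $(a_0a_1,a_0a_2)$, where $a_0,a_1,a_2$ are independent copies of $\Pi_{\theta/4}(I)$. In particular, $b$ has the law of $\Pi_{\theta/2}(I)$.
\end{lem}

\section{The fundamental divisor estimate}\label{sec:key}

For large $y$, put
\begin{equation}\label{eq:params}
u:=\log_2y,\qquad y_0:=(\log y)^{10},\qquad y_1:=\exp((\log y)^{0.95}),\qquad I:=(y_0,y_1].
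\end{equation}

\begin{lem}\label{lem:key}
Let $R\le y_0$ be an even natural number. The probability that $\Pi_2(I)$ has no divisor $b$ with $Rb+1$ prime is $O(\exp(-u^{1/11}))$.
\end{lem}

\begin{rmk}
As in \cite{FLP}, we find primes by a second moment argument in which one factor of $q-1$ runs over integers free of small primes. One such attempt succeeds with probability $\gg u^{-1/4}$. We make $\asymp u$ attempts in successive ranges of primes, a device familiar from the work of Maier and Tenenbaum \cite{MT}.
\end{rmk}

\begin{proof}
Put $J=\lfloor u/60\rfloor$, $z_j=\exp(14^{j-1}(\log y)^{0.9})$, and
\[
I_0=(y_0,\exp((\log y)^{0.85})],\qquad I_j=(z_j,z_{j+1}]\quad(1\le j\le J).
\]
These are disjoint subintervals of $I$. The corresponding factors $S=\Pi_2(I_0)$ and $S_j=\Pi_2(I_j)$ of $\Pi_2(I)$ are therefore independent. Let $H=\exp(u^{1/10})$ and
\[
\psi(n)=\sum_{\substack{\ell\mid n\\H<\ell\le\log y}}\frac1\ell .
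\]
Call $S$ \emph{good} if
\begin{enumerate}
\item[(a)] $S$ is squarefree and $1.6u\le\omega(S)\le2u$;
\item[(b)] for at least half of the divisors $b$ of $S$, the number $Rb$ is $z_j$-regular for every $1\le j\le J$;
\item[(c)] at most $u^{-2}\tau(S)^2$ pairs of divisors $b,b'$ of $S$ have $\psi(b-b')>1$.
\end{enumerate}

We first show that $S$ is good with probability $1-O(\exp(-u^{1/11}))$. The variable $\Omega(S)$ is Poisson with mean $1.7u+O(\log u)$, and $S$ is squarefree with probability $1-O(1/y_0)$. So (a) fails with probability $O(e^{-cu})$ for some absolute $c>0$. When (a) holds, we have $RS\le z_1$ and $\tau(S)\ge2^{1.6u}>\log y$.

Let $b,b'$ be random divisors of $S$, as in Lemma \ref{lem:split}. By \eqref{eq:mass} and Lemma \ref{lem:regular}, the probability that $Rb\le z_1$ and that $Rb$ fails to be $z_j$-regular for some $j$ is $\ll JR(\log z_1)^{-20}\ll1/\log y$. By Markov's inequality, the probability that (a) holds and (b) fails is $O(1/\log y)$.

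For (c), write $b-b'=a_0(a_1-a_2)$. A prime $\ell\le\log y$ divides none of the $a_i$. Conditionally on the value of $\Omega(a_1)$, the number $a_1$ is a product of independent primes, each equal to $r\in I_0$ with probability proportional to $1/r$. If $a_1>1$, fix $a_2$ and all but one of these primes. The condition $\ell\mid a_1-a_2$ then places the last prime in one class modulo $\ell$, which has probability $O(1/\ell)$ by the Brun--Titchmarsh inequality. Also $\PP(a_1=1)=e^{-\mu(I_0)/2}\ll e^{-u/3}$. Hence
\[
\EE\,\psi(b-b')\ll\sum_{H<\ell\le\log y}\frac1\ell\Bigl(\frac1\ell+e^{-u/3}\Bigr)\ll\frac1H .
\]
By Markov's inequality, the probability that (a) holds and (c) fails is $O(u^2/H)$. This proves the claim.

Now fix a good $S$ and an index $1\le j\le J$. Write $z=z_j$, and let $W\in[z^{12},z^{13}]$ be a power of $2$. For $m\in(W,2W]$ with $P^-(m)>z$, let $\nu(m)$ be the number of $b\mid S$ for which $Rbm+1$ is prime. By (b),
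\[
\Sigma_1:=\sum_m\nu(m)\gg\frac{\tau(S)W}{(\log z)^2}.
\]
By Lemma \ref{lem:sieve},
\[
\Sigma_2:=\sum_m\nu(m)(\nu(m)-1)\ll\frac{W}{(\log z)^3}\sum_{\substack{b,b'\mid S\\b\ne b'}}\Bigl(\frac{E}{\phi(E)}\Bigr)^2,\qquad E=R^3bb'|b-b'|.
\]
Since $E\le y$, we always have $E/\phi(E)\ll u$, and the primes $\ell>\log y$ contribute a bounded factor to $E/\phi(E)$. Moreover $R/\phi(R)\ll\log u$. So if $\psi(b-b')\le1$, then $E/\phi(E)\ll\log u\log H$. It follows from (c) that
\[
\Sigma_2\ll\frac{u^{1/4}\tau(S)^2W}{(\log z)^3}.
\]
Since $\tau(S)>\log z$, Cauchy's inequality gives
\[
\#\{m:\nu(m)>0\}\ge\frac{\Sigma_1^2}{\Sigma_1+\Sigma_2}\gg\frac{W}{u^{1/4}\log z}.
\]
Each $m$ counted here is a product of at most $14$ primes from $I_j$, so that $\PP(S_j=m)\gg1/W$ by \eqref{eq:mass}. Sum over the $\asymp\log z$ choices of $W$. We find that, with probability $\gg u^{-1/4}$, the number $RbS_j+1$ is prime for some $b\mid S$. Given $S$, these events are independent for $j=1,\dots,J$. The probability that none occurs is at most $\exp(-c'u^{3/4})$ for some absolute $c'>0$.
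\end{proof}

\section{Counting exceptional totients: Application of Lemma \ref{lem:key}}\label{sec:phi}

Theorem \ref{thm:phi} will be deduced from two propositions. For $d\in\mathbf N$, let $\Pp_d$ be the set of primes $p$ with $d(p-1)\notin\V_\lambda$.

\begin{prop}\label{prop:tail}
For each $\epsilon>0$ there is a $D_0$ with the following property. For large $x$, all but at most $\epsilon x/L$ of the numbers $v\le x$ in $\V_\phi\setminus\V_\lambda$ have the form $d(p-1)$ with $d\in\V_\phi$ and $d\le D_0$.
\end{prop}

\begin{prop}\label{prop:density}
Each set $\Pp_d$ has a relative density $\delta(d)$ in the primes, and $\delta(22)>0$.
\end{prop}

\subsection{Large cofactors}
Here we prove Proposition \ref{prop:tail}. By Lemma \ref{lem:typical}, we need only consider typical $v=\phi(n)\notin\V_\lambda$. The prime $p_0=P^+(n)$ is at least $P^+(v)>x^{1/T}$. Since $p_0(p_0-1)\nmid v$, we have $p_0\parallel n$. Put
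\[
d=\phi(n/p_0),\qquad p_1=P^+(n/p_0).
\]
Then $v=d(p_0-1)$, $P^+(d)\le p_1$ and $d\le p_1^{10T}$.

Let $u$ be a large integer, let $y=\exp(e^u)$, and adopt the notation \eqref{eq:params}. We claim that, uniformly in $u$, the number of our $v$ with $y^{1/e}<p_1\le y$ is
\begin{equation}\label{eq:level}
\ll\frac xL\exp(-u^{1/12}).
\end{equation}
We may assume that $u\le T+1$. For $i=0,1$, write
\[
p_i-1=t_is_im_i,
\]
where $P^+(t_i)\le y_0$, all primes dividing $s_i$ lie in $I$, and $P^-(m_i)>y_1$. Then
\begin{equation}\label{eq:room}
\frac{x}{dt_0s_0}\ge x^{1/(4u)}\ge y_1.
\end{equation}
To see this, note that $t_0s_0\le y_1^{10T}=\exp(O(TL^{0.95}))$. If $u\le T/2$, then also $d\le\exp(10TL^{1/2})$, and the left side exceeds $\sqrt x$. If $u>T/2$, the left side is at least $m_0\ge x^{1/(2T)}$.

\emph{Two negligible cases.} By \eqref{eq:room}, each $d$ accounts for $O(xu/(dL))$ values of $v$. Consider the $y$-smooth $d$ that are divisible either by $p(p-1)$ for some $p>y^{1/e}$, or by a $y_1$-smooth number exceeding $y^{1/4}$. Using Rankin's trick with exponent $1/\log y_1$ in the second case, we find that their reciprocal sum is
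\[
\ll(\log y)\bigl(y^{-1/e}+y^{-1/(4\log y_1)}\log y_1\bigr)\ll\frac1{\log y}.
\]
Their contribution is acceptable in \eqref{eq:level}. So we may assume that
\begin{equation}\label{eq:dprime}
d=(p_1-1)d',\qquad d'\in\V_\phi,\qquad P^+(d')\le y,\qquad y^{0.1}\le m_1\le y.
\end{equation}

Next, let $R$ be the product of the prime powers $\ell^a\parallel v$ with $a\ge2$ and $\ell\le y$. Then $R\le L^4$ and $p_0\equiv1\pmod{R/(R,d)}$. By \eqref{eq:room} and the Brun--Titchmarsh inequality, the number of $v$ with $R>y_0$ is
\[
\ll\frac{xu}{L}\sum_{\substack{R>y_0\\R\text{ squarefull}}}\frac1{R^{0.95}}\sum_{P^+(d)\le y}\frac{(R,d)}{d}
\ll\frac{xu\log y}{L}\sum_{\substack{R>y_0\\R\text{ squarefull}}}\frac{\tau(R)}{R^{0.95}}
\ll\frac{xu\log y}{Ly_0^{0.4}}.
\]
This is also acceptable, so we may assume that $R\le y_0$.

\emph{The main case.} Now $s=s_0s_1$ is squarefree and coprime to $R$, and $R$ is determined by $t_0$, $t_1$ and $d'$. Since $p_0$ and $p_1$ are odd, $R$ is even.

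Suppose that $q=Rb+1$ were prime for some $b\mid s$. Then $q-1\mid v$, so $q$ covers the odd prime powers in $R$. The prime $p_0$ covers those $\ell^a\parallel v$ with $\ell>y$, and the remaining ones have $a=1$. Lemma \ref{lem:cover} would give $v\in\V_\lambda$. Hence $s$ has no such divisor.

Fix $d'$ and the $t_i$ and $s_i$. By Lemma \ref{lem:sieve} and \eqref{eq:room}, the number of choices of $m_0$ for a given $m_1$ is
\[
\ll\frac{xu}{d't_1s_1m_1\,\phi(t_0s_0)\,L\log y_1}.
\]
By Lemma \ref{lem:sieve}, \eqref{eq:dprime} and partial summation,
\[
\sum\frac1{m_1}\ll\frac{t_1s_1}{\phi(t_1s_1)\log y_1}.
\]
So the number of remaining $v$ is
\begin{equation}\label{eq:main}
\ll\frac{xu}{L(\log y_1)^2}\sum_{d'}\frac1{d'}\sum_{t_0,t_1}\frac1{\phi(t_0)\phi(t_1)}\sum_s\frac{2^{\omega(s)}}{\phi(s)},
\end{equation}
where $s$ runs over the squarefree products of primes from $I$ having no divisor $b$ with $Rb+1$ prime. The variable $\Pi_2(I)/\phi(\Pi_2(I))$ has second moment $\prod_{r\in I}(1+O(r^{-2}))\ll1$. Thus \eqref{eq:mass}, Cauchy's inequality and Lemma \ref{lem:key} show that the sum on $s$ is
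\[
\ll e^{2\mu(I)}\exp(-\tfrac12u^{1/11})\ll(\log y_1)^2\exp(-\tfrac12u^{1/11}).
\]
The sum on $t_0,t_1$ is $\ll(\log y_0)^2\ll u^2$. The sum on $d'$ is $\exp(O((\log u)^2))$, by Lemma \ref{lem:recip}. Substituting into \eqref{eq:main} proves \eqref{eq:level}.

Choose an integer $U$ so large that the $v$ counted in \eqref{eq:level}, for all $u>U$ together, number at most $\epsilon x/(3L)$. For the other typical $v$, the cofactor $d$ is $\exp(e^U)$-smooth and at most $\sqrt x$. Those with $d>D_0$ number
\[
\ll\frac xL\sum_{\substack{d>D_0\\P^+(d)\le\exp(e^U)}}\frac1d .
\]
The sum is the tail of a convergent series, so this count is below $\epsilon x/(3L)$ once $D_0$ is large. Proposition \ref{prop:tail} follows.

\subsection{Fixed cofactors}
Erd\H os and Wagstaff \cite{EW} showed that few integers have a large divisor of the form $q-1$. We need the analogue for shifted primes. Results of this kind are due to Luca, Pizarro-Madariaga and Pomerance \cite{LPP}; we include a proof of the version we use.

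\begin{lem}\label{lem:EW}
Fix $d\in\mathbf N$. The upper relative density of the primes $p$ for which $q-1\mid d(p-1)$ for some prime $q>z$, $q\ne p$, tends to $0$ as $z\to\infty$.
\end{lem}

\begin{proof}
Let $p\le x$. Write $q-1=gm$ with $g=(q-1,d)$. Then $p-1=km$ for some $k\ne g$, and $m>(z-1)/d$. We may fix the divisor $g$ of $d$.

Suppose first that $m>\sqrt x$. By Lemma \ref{lem:normal}, we may assume that $\omega(km)\le1.1T$. For each $k\le\sqrt x$, apply Lemma \ref{lem:sieve} to the forms $km+1$ and $gm+1$, with $F(m)=2^{\omega(k)-\omega(km)}$. The number of $p$ is
\[
\ll_d 2^{1.1T}\sum_{k\le\sqrt x}2^{-\omega(k)}\frac{xT^{O(1)}}{kL^{5/2}}\ll_d\frac{xT^{O(1)}}{L^{2-1.1\log2}}=o(x/L).
\]

Now suppose that $m\le\sqrt x$ and $y^{1/e}<m\le y$, where $y=\exp(e^u)$ and $u\in\mathbf N$. Put $y'=\min(y,\sqrt x)$. By Lemma \ref{lem:normal}, we have $\omega(km,y')\le1.1u$ apart from $O(xe^{-cu}/L)$ primes $p$, where $c>0$ is absolute. Apply Lemma \ref{lem:sieve} first in the variable $k$, with $F(k)=2^{\omega(m)-\omega(km,y')}$, and then in the variable $m$. The number of remaining $p$ is
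\[
\ll2^{1.1u}\,\frac{xu^2}{Le^{u/2}}\sum_{\substack{y^{1/e}<m\le y\\gm+1\text{ prime}}}\frac{2^{-\omega(m)}}{m}\ll_d\frac xL\,u^2\,2^{1.1u}e^{-u}.
\]
Since $2^{1.1}<e$, the lemma follows on summing over $u\ge\log_2((z-1)/d)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Let $v=d(p-1)$, and let $\ell^a\parallel v$ be an odd prime power. The choice $q=p$ covers $\ell^a$ if and only if $\ell\nmid d$. For an integer $z$, let $\Pp_d(z)$ be the set of $p$ for which some odd $\ell\mid d$ has the following two properties: $\ell-1\nmid v$, and no prime $q\le z$ satisfies $\ell^a\mid q-1\mid v$.

Membership in $\Pp_d(z)$ depends only on $\gcd(p-1,(dz)!)$. So $\Pp_d(z)$ has a relative density $\delta(d,z)$, which is nonincreasing in $z$. By Lemma \ref{lem:cover}, we have $\Pp_d\subset\Pp_d(z)$, and every prime in $\Pp_d(z)\setminus\Pp_d$ is of the kind considered in Lemma \ref{lem:EW}. Hence $\Pp_d$ has relative density $\delta(d)=\lim_{z\to\infty}\delta(d,z)$.

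Now let $d=22$. Choose $z_0\ge11$ so that the upper density in Lemma \ref{lem:EW} is at most $1/22$ for $z=z_0$, and let $z>z_0$. With respect to relative density, the exponents of the different primes in $\gcd(p-1,(dz)!)$ are independent random variables. Condition on the event $11\parallel p-1$, which has probability $1/11$. Then $11^2\parallel v$. Consider the events
\begin{align*}
\mathcal E_1&:\ 10\nmid v,\text{ and no prime }q\le z_0\text{ has }121\mid q-1\mid v;\\
\mathcal E_2&:\ \text{no prime }q\in(z_0,z]\text{ has }q-1\mid v.
\end{align*}
By the choice of $z_0$, the conditional probability of $\mathcal E_2$ is at least $1/2$. The event $\mathcal E_1$ holds whenever the $z_0$-smooth part of $p-1$ is $22$: the $z_0$-smooth part of $v$ is then $484$, and $122$, $243$ and $485$ are composite. So $\mathcal E_1$ has a conditional probability $\gamma>0$ that does not depend on $z$.

Both events are preserved when exponents are decreased. By Harris's inequality \cite{Ha}, two decreasing events in a product space are nonnegatively correlated. Hence $\delta(22,z)\ge\gamma/22$ for all $z>z_0$, and $\delta(22)>0$.
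\end{proof}

\subsection{Denouement}
Let $\mathfrak c(D_0)$ be the part of the series \eqref{eq:c} with $d\le D_0$. For fixed $d\in\V_\phi$, the number $d(p-1)$ is a totient for all large $p$. For fixed $d\ne d'$, Lemma \ref{lem:sieve} shows that $d(p-1)=d'(p'-1)\le x$ has $O_{d,d'}(x/L^2)$ solutions. By Proposition \ref{prop:density}, there are therefore $(\mathfrak c(D_0)+o(1))x/L$ elements of $\V_\phi\setminus\V_\lambda$ up to $x$ of the form $d(p-1)$ with $d\in\V_\phi$ and $d\le D_0$. Together with Proposition \ref{prop:tail}, this gives
\[
\sup_{D_1}\mathfrak c(D_1)\le\liminf_{x\to\infty}\frac{V_\phi^*(x)}{x/L}\le\limsup_{x\to\infty}\frac{V_\phi^*(x)}{x/L}\le\mathfrak c(D_0)+\epsilon,
\]
where $D_0=D_0(\epsilon)$. So \eqref{eq:c} converges, and $V_\phi^*(x)=(\mathfrak c+o(1))x/L$. Since $22=\phi(23)$, we have $\mathfrak c>0$. The last assertion of Theorem \ref{thm:phi} follows from \eqref{eq:ford}.

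\section{Values of $\sigma$ with many prime factors}\label{sec:many}

The goal of this section is the following estimate.

\begin{prop}\label{prop:many}
Fix $0<\epsilon<1/100$. There are $o(x/L)$ numbers $v\le x$ in $\V_\sigma\setminus\V_\lambda$ with $\omega(v)>(1/\log2+\epsilon)T$.
\end{prop}

\subsection{Primes in short progressions}
To cover the largest prime factors of $v$, we need primes $q\equiv1\pmod h$ that are only slightly larger than $h$.

Fix $0<\alpha_1<\alpha_2$ with $3\alpha_1<1-2\alpha_2$. For a large integer $X$, put $w_i=16^{i-1}(\log X)^{\alpha_1}$. The \emph{bands} of $X$ are the sets of primes in the intervals $(e^{w_i},e^{2w_i}]$, for those $i\ge1$ with $2w_i\le(\log X)^{\alpha_2}$. If $\J$ is a set of bands, let $\A_\J$ be the set of products of one prime from each band in $\J$. Let $\Lambda_w(n)=\prod_{r\le w}(1-1/r)^{-1}$ if $P^-(n)>w$, and let $\Lambda_w(n)=0$ otherwise.

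The next result is the case $c=2$, $\nu=-1$, $\xi=1$ of Hughes's \cite[Theorem 12]{Hu}. Its proof develops the method of \cite{OA2} and \cite{LWW}.

\begin{thmB}
For each fixed $A>0$ there are constants $K$ and $B$ such that, uniformly for sets $\J$ of $K$ bands and for $(\log X)^B\le w\le\exp((\log X)^{1-\alpha_1})$,
\[
\sum_{h\ge1}\Bigl|\sum_{\substack{a\in\A_\J\\X\le ah<2X}}\bigl(\Lambda(ah+1)-\Lambda_w(ah+1)\bigr)\Bigr|\ll\frac{X}{(\log X)^A}.
\]
\end{thmB}

For the rest of this section, put
\[
\eta:=\epsilon/10,\qquad I:=(\exp(L^\eta),\exp(L^{4\eta})],\qquad Z:=\exp(Le^{-\sqrt T}),\qquad w:=\exp(T^2).
\]
We take $\alpha_1=2\eta$, $\alpha_2=3\eta$ and $A=41$ in Theorem B, which fixes $K$. The letter $X$ will denote a power of $2$ in $[Z,x^3]$. There are $O(L)$ such $X$. Each has $\log X=L^{1+o(1)}$, so it has $(\eta/\log16+o(1))T$ bands. All of them lie in $I$, and each has reciprocal sum $\log2+o(1)$.

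For even $n$, define
\[
\mathfrak S(n):=\prod_{r\le w}\frac r{r-1}\prod_{\substack{r\le w\\r\nmid n}}\frac{r-2}{r-1},\qquad\text{so that}\qquad1\le\mathfrak S(n)\ll T^2.
\]
Let $\Lambda'$ be the restriction of $\Lambda$ to the primes, and set
\[
\Delta_X(n):=\frac nX\bigl(\Lambda'(n+1)-\mathfrak S(n)\bigr)\mathbf 1_{X\le n<2X},\qquad\Delta(n):=\sum_X\Delta_X(n).
\]
Then $\Delta(n)\ll L$. If $2Z\le n\le x^3$ and $n+1$ is composite, then $\Delta(n)\le-1$.

\begin{lem}\label{lem:bands}
Let $\J$ be a set of $K$ bands of $X$. For even $h$, put $\mathcal R_{X,\J}(h)=\bigl|\sum_{a\in\A_\J}\Delta_X(ah)/a\bigr|$. Then
\[
\sum_{h\text{ even}}\frac{\tau_5(h)}{h}\,\mathcal R_{X,\J}(h)\ll L^{-7}.
\]
\end{lem}

\begin{proof}
We have $\mathcal R_{X,\J}(h)\ll L$, and $\mathcal R_{X,\J}(h)=0$ for $h\ge2X$. Also $\sum_{h<2X}\tau_5(h)^2/h\ll L^{25}$. By Cauchy's inequality, it suffices to prove that $\sum_h\mathcal R_{X,\J}(h)/h\ll L^{-40}$. Since $\mathfrak S(ah)=\mathfrak S(h)$, this says that
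\begin{equation}\label{eq:bands}
\sum_{h\text{ even}}\Bigl|\sum_{\substack{a\in\A_\J\\X\le ah<2X}}\bigl(\Lambda'(ah+1)-\mathfrak S(h)\bigr)\Bigr|\ll XL^{-40}.
\end{equation}
Replacing $\Lambda'$ by $\Lambda$ costs $O(X^{2/3})$, and Theorem B then allows us to replace $\Lambda$ by $\Lambda_w$.

Write $a=pa'$, with $p$ in the first band of $\J$. Given $a'$ and $h$, the prime $p$ runs over a subinterval of $[U,2U)$, where $U=X/(a'h)$. If there are any such $p$, then $U\ge\exp(L^\eta)$. The condition $P^-(pa'h+1)>w$ excludes one reduced class for $p$ modulo each prime $r\le w$ with $r\nmid h$. Apply the fundamental lemma of the sieve \cite[Chapter 2]{HR} with level $U^{1/3}$, together with the Bombieri--Vinogradov theorem. Since $\log U/\log w\ge L^{\eta/2}$, we get
\[
\sum_p\bigl(\Lambda_w(pa'h+1)-\mathfrak S(h)\bigr)\ll UL^{-41}.
\]
Summing over $a'$ and over $h<2X$ gives \eqref{eq:bands}.
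\end{proof}

\subsection{Reduction to a second moment}\label{sec:reduce}
Let $v=\sigma(n)\le x$. After discarding $O(x/L^2)$ values, we may assume that $v$ is typical and that no squarefull divisor of $n$ exceeds $L^4$. Then $p=P^+(n)$ exceeds $x^{1/T}$, and
\begin{equation}\label{eq:sigmaform}
v=d(p+1),\qquad d\in\V_\sigma,\qquad x/d>x^{1/T}.
\end{equation}
By Lemma \ref{lem:recip}, the possible $d$ have reciprocal sum $\exp(O((\log T)^2))$.

Apply Lemma \ref{lem:sieve} with $F(m)=2^{\omega(m,Z)-\omega(m)}$. For each $d$, it shows that only $O(xT^2e^{-\sqrt T/2}/(dL))$ primes $p\le x/d$ are such that $p+1$ has fewer than three distinct prime factors above $Z$. By Lemma \ref{lem:normal}, only $O(x/(dL^{1+c}))$ have $\omega(p+1,\exp(L^{4\eta}))>5\eta T$, where $c=c(\eta)>0$. Summed over $d$, both bounds are $o(x/L)$. We discard these cases.

Now let $v$ be one of the remaining numbers counted in Proposition \ref{prop:many}. By Lemma \ref{lem:cover}, some odd prime power $R=\ell^j\parallel v$ is not covered. Choose distinct primes $P,Q>Z$, both different from $\ell$, that divide $p+1$. Let $s$ be the product of the primes in $I\setminus\{\ell\}$ that divide $p+1$, and write
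\[
p+1=gsPQ.
\]
Then $g$ is even and $R\parallel dg$. Since $v$ is typical, $g$ has at most one prime factor in $I$, counted with multiplicity. Hence the possible $g$ satisfy
\begin{equation}\label{eq:gsum}
\sum\frac1g\ll TLe^{-\mu(I)}.
\end{equation}
Given $d$ and $g$, there are at most $10T$ choices of $R$. The set $\K=\{k:2R\mid k\mid dg\}$ satisfies
\begin{equation}\label{eq:Ksize}
\#\K\ge2^{\omega(v)-5\eta T-4}\ge L^{1+\eta}.
\end{equation}
Because $R$ is not covered,
\begin{equation}\label{eq:composite}
akQ+1\text{ is composite for all }a\mid s\text{ and }k\in\K .
\end{equation}

Fix $d,g,R$ and $Q$. Let $S=\Pi_1(I)$, let $a$ be a random divisor of $S$, and let $k$ be an independent uniform element of $\K$. If $s\le x$ satisfies \eqref{eq:composite}, then $\EE(\Delta(akQ)\mid S=s)\le-1$. By Lemma \ref{lem:split}, the probability that $S$ takes such a value is at most
\[
\mathcal M:=\EE\bigl[\EE(\Delta(akQ)\mid S)^2\bigr]=\sum_X\EE\bigl[\Delta_X(a_0a_1kQ)\,\Delta(a_0a_2k'Q)\bigr].
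\]
Here $a_0,a_1,a_2$ are copies of $\Pi_{1/4}(I)$, the numbers $k,k'$ are uniform in $\K$, and all five are independent. By \eqref{eq:mass}, the possible $s$ have reciprocal sum at most $e^{\mu(I)}\mathcal M$.

Given $s$ as well, the prime $P$ lies in $(Z,x/(dgsQ)]$, and $gsQP-1$ is prime. By Lemma \ref{lem:sieve}, there are at most $xL^{-2+o(1)}/(dgsQ)$ choices for $P$. So the number of $v$ still to be counted is at most
\begin{equation}\label{eq:reduced}
\frac{xe^{\mu(I)}}{L^{2+o(1)}}\sum_{d,g,R}\frac1{dg}\sum_{Z<Q\le x}\frac{\mathcal M}{Q}.
\end{equation}

\subsection{Estimation of the second moment}
Call $a_1$ \emph{$X$-marked} if at least $K$ of the bands of $X$ contain exactly one prime factor of $a_1$, counted with multiplicity. Write $\mathcal M=\mathcal M_1+\mathcal M_2$, where $\mathcal M_1$ collects the terms in which $a_1$ is $X$-marked.

To treat $\mathcal M_1$, we follow \cite[\S2]{Hu} and classify $a_1$ by the set $\J$ of the first $K$ such bands. Then $a_1=aa_3$, where $a$ runs over all of $\A_\J$, and $a_3$ runs over a set of integers that does not depend on $a$. No prime from the bands in $\J$ divides $a_3$, so \eqref{eq:mass} gives $\PP(a_1=aa_3)=4^{-K}a^{-1}\PP(a_1=a_3)$. The factor $\Delta(a_0a_2k'Q)$ is $O(L)$ and does not involve $a$. Summing over $a$ first, we obtain
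\[
|\mathcal M_1|\ll L\sum_{X,\J}\ \sum_{\substack{k\mid dg\\k\text{ even}}}\ \sum_{a_0,a_3}\frac{\mathcal R_{X,\J}(a_0a_3kQ)}{a_0a_3}.
\]
The sum of $1/(dg)$ over $d,g\le x$ with $k\mid dg$ is $O(L^2\tau(k)/k)$. There are $O(LT^K)$ pairs $X,\J$. Putting $h=a_0a_3kQ$ and using Lemma \ref{lem:bands}, we find that
\begin{equation}\label{eq:M1}
\sum_{d,g,R}\frac1{dg}\sum_Q\frac{|\mathcal M_1|}{Q}\ll TL^3\sum_{X,\J}\ \sum_{h\text{ even}}\frac{\tau_5(h)}h\,\mathcal R_{X,\J}(h)\ll L^{-2}.
\end{equation}

In $\mathcal M_2$ we take absolute values and sum over $Q$ first. Fix $X$, the $a_i$, $k$ and $k'$. Then $Q>Z$ is confined to a dyadic interval, and we may suppose that $a_0a_1k$ and $a_0a_2k'$ are below $2x^3$. Use the bound $|\Delta(n)|\ll T^2+L\cdot\mathbf 1_{n+1\text{ prime}}$, and apply Lemma \ref{lem:sieve} with $F$ the indicator function of $P^-(n)>Z$. Since $\log Z=L^{1+o(1)}$,
\[
\sum_Q\frac{|\Delta_X(a_0a_1kQ)\,\Delta(a_0a_2k'Q)|}{Q}\le
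\begin{cases}L^{-1+o(1)}&\text{if }a_1k\ne a_2k',\\ L^{o(1)}&\text{if }a_1k=a_2k'.\end{cases}
\]
By \eqref{eq:Ksize}, the second case has probability at most $L^{-1-\eta}$.

Each band, independently of the others, contains exactly one prime factor of $a_1$ with probability $2^{-1/4}(\log2)/4+o(1)>0.1$. So the probability that $a_1$ is not $X$-marked is
\[
\ll T^K\,0.9^{(\eta/\log16+o(1))T}\ll L^{-\eta/30}.
\]
Summing over $X$ gives
\begin{equation}\label{eq:M2}
\sum_Q\frac{|\mathcal M_2|}{Q}\le L^{-\eta/30+o(1)}.
\end{equation}

Insert \eqref{eq:gsum}, \eqref{eq:M1} and \eqref{eq:M2} into \eqref{eq:reduced}. Since $\sum1/d=L^{o(1)}$ and $e^{\mu(I)}\asymp L^{3\eta}$, the result is at most $xL^{-1-\eta/30+o(1)}$. This proves Proposition \ref{prop:many}.

\section{Counting exceptional $\sigma$-values}\label{sec:sigma}

We now prove Theorem \ref{thm:sigma}. Since $Y(x)$ exceeds every fixed power of $T$, sets of $o(x/L)$ values may be ignored. Recall from \eqref{eq:beta} that
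\begin{equation}\label{eq:threshold}
1+\frac{\beta}{1-\rho}=\frac1{\log2}.
\end{equation}

\subsection{The upper bound}
Fix $b\in(\beta,1/2)$. By \eqref{eq:threshold}, we can fix $J\in\mathbf N$ and $0<\epsilon<1/100$ with
\begin{equation}\label{eq:Jchoice}
(1-2\epsilon)\Bigl(1+\sum_{j=1}^Jb\rho^{j-1}\Bigr)>\frac1{\log2}+\epsilon.
\end{equation}
Put $z_j=\exp(L^{b\rho^{j-1}})$. By Proposition \ref{prop:many}, it suffices to count the values $v=\sigma(n)\le x$ with $\omega(v)\le(1/\log2+\epsilon)T$. As in \S\ref{sec:reduce}, we assume that $v$ is typical and that $n$ has no squarefull divisor above $L^4$. List the prime factors of $n$ as $p_0\ge p_1\ge\cdots$, and continue the list with $1$'s. Then \eqref{eq:sigmaform} holds with $p=p_0$.

Call a prime $p>z_J$ \emph{poor} if $\omega(p+1)<(1-2\epsilon)\log_2p$. By Lemma \ref{lem:normal}, there are $O(N/(\log N)^{1+c(\epsilon)})$ poor primes up to $N$. Their reciprocal sum is therefore $O(L^{-c})$ for some fixed $c>0$. By \eqref{eq:sigmaform} and Lemma \ref{lem:recip}, there are $o(x/L)$ values $v$ for which $p_0$ is poor. If another prime $p\mid n$ is poor, then $d=(p+1)d'$ with $d'\in\V_\sigma$, and the number of such $v$ is
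\[
\ll\frac{xT}{L}\sum_{p\text{ poor}}\frac1p\sum_{\substack{d'\in\V_\sigma\\d'\le x}}\frac1{d'}=o(x/L).
\]
So we may assume that $n$ has no poor prime factor.

We now locate an index at which $p_j$ is unusually small, as in \cite[\S3]{FP}. Suppose that $i\le J$ and $p_i>z_J$. Then $p_0,\dots,p_i$ divide $n$ exactly once. The squarefull part of $v$ has $o(T)$ distinct prime factors, so
\[
(1-2\epsilon)\sum_{j=0}^i\log_2p_j\le\sum_{j=0}^i\omega(p_j+1)\le\Bigl(\frac1{\log2}+\epsilon+o(1)\Bigr)T.
\]
Also $\log_2p_0\sim T$. The case $i=1$ shows that $p_1\le\exp(L^{1/2})$, and hence $d\le\sqrt x$. The case $i=J$, together with \eqref{eq:Jchoice}, shows that $p_j\le z_j$ for some $1\le j\le J$. For the least such $j$,
\[
v=(p_0+1)(p_1+1)\cdots(p_{j-1}+1)d',\qquad d'\in\V_\sigma,\quad P^+(d')\le z_j.
\]
There are $O(x/(dL))$ choices of $p_0$ for each $d$. By Lemma \ref{lem:recip}, \eqref{eq:scale} and \eqref{eq:ford}, the number of $v$ is
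\[
\ll\frac xL\sum_{j=1}^JT^{j-1}\cdot T\,Y(z_j)=V_\sigma(x)\,T^{1-\log b/\log\rho+o(1)}.
\]
Letting $b\downarrow\beta$ gives $V_\sigma^*(x)\le V_\sigma(x)T^{-\kappa+o(1)}$.

\subsection{The lower bound}
Fix $b\in(0,\beta)$, and put $z=\exp(L^b)$. By \eqref{eq:threshold}, we can fix $\epsilon>0$ with
\[
1+\epsilon+b\Bigl(\frac1{1-\rho}+\epsilon\Bigr)\le\frac{1-\epsilon}{\log2}.
\]
Let $\D$ be the set of $\sigma$-values $d\le z$ with $\omega(d)\le b(\frac1{1-\rho}+\epsilon)T$. We have $Y(t)\asymp Y(z)$ when $t\le z$ and $\log_2t\ge(1-1/\log_3z)\log_2z$. So Lemma \ref{lem:fordomega}, \eqref{eq:ford} and partial summation give
\begin{equation}\label{eq:Dsum}
\sum_{d\in\D}\frac1d\gg\frac{\log_2z}{\log_3z}\,Y(z)=Y(x)\,T^{1-\log b/\log\rho+o(1)}.
\end{equation}

Consider the products $v=d(p+1)\le x$ with $d\in\D$, $p>\sqrt x$ and $\omega(p+1)\le(1+\epsilon)T$. Each is a $\sigma$-value, since $p$ exceeds every preimage of $d$. Each satisfies $2^{\omega(v)}\le L^{1-\epsilon}$. By Lemma \ref{lem:normal}, every $d\in\D$ gives $\gg x/(dL)$ such products. By Lemma \ref{lem:sieve}, the number of coincidences $d(p+1)=d'(p'+1)\le x$ with $d\ne d'$ is
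\[
\ll\frac{xT^2}{L^2}\sum_{d,d'\le z}\frac1{\operatorname{lcm}[d,d']}\ll\frac{xT^2}{L^{2-3b}}=o(x/L),
\]
because $3\beta<1$. By \eqref{eq:Dsum}, we have found at least $V_\sigma(x)T^{1-\log b/\log\rho+o(1)}$ distinct $\sigma$-values.

It remains to show that only $o(x/L)$ of them lie in $\V_\lambda$. We may assume that $v$ is typical, so that $\tau(v)\le L^{1-\epsilon+o(1)}$. The prime $P=P^+(v)$ exceeds $x^{1/T}>z$, and so $p+1=aP$ for some $a$. Moreover $P\parallel v$ and $P-1\nmid v$. If $v\in\V_\lambda$, then Lemma \ref{lem:cover} provides a divisor $k$ of $ad$ for which $kP+1$ is prime.

Given $d$, $a$ and $k$, apply Lemma \ref{lem:sieve} to the forms $an-1$ and $kn+1$, with $F$ the indicator function of $P^-(n)>x^{1/T}$. There are $O(xT^{O(1)}/(adL^3))$ choices for $P$. So the number of these $v$ is at most
\[
\frac{xT^{O(1)}}{L^3}\,L^{1-\epsilon+o(1)}\sum_{a\le x}\frac1a\sum_{d\in\D}\frac1d\le\frac{x}{L^{1+\epsilon+o(1)}}.
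\]
Hence $V_\sigma^*(x)\ge V_\sigma(x)T^{1-\log b/\log\rho+o(1)}$. Letting $b\uparrow\beta$ finishes the proof of Theorem \ref{thm:sigma}.

\begin{thebibliography}{BFLPS06}

\bibitem[BFLPS06]{BFLPS} W.~D. Banks, J.~B. Friedlander, F. Luca, F. Pappalardi and I.~E. Shparlinski, \emph{Coincidences in the values of the Euler and Carmichael functions}, Acta Arith. \textbf{122} (2006), 207--234.

\bibitem[CEP83]{CEP} E.~R. Canfield, P. Erd\H os and C. Pomerance, \emph{On a problem of Oppenheim concerning ``factorisatio numerorum''}, J. Number Theory \textbf{17} (1983), 1--28.

\bibitem[Erd35]{Er} P. Erd\H os, \emph{On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\phi$-function}, Quart. J. Math. \textbf{6} (1935), 205--213.

\bibitem[EPS91]{EPS} P. Erd\H os, C. Pomerance and E. Schmutz, \emph{Carmichael's lambda function}, Acta Arith. \textbf{58} (1991), 363--385.

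\bibitem[EW80]{EW} P. Erd\H os and S.~S. Wagstaff, Jr., \emph{The fractional parts of the Bernoulli numbers}, Illinois J. Math. \textbf{24} (1980), 104--112.

\bibitem[For98]{Fo} K. Ford, \emph{The distribution of totients}, Ramanujan J. \textbf{2} (1998), 67--151; revised version, arXiv:1104.3264.

\bibitem[FLP14]{FLP} K. Ford, F. Luca and C. Pomerance, \emph{The image of Carmichael's $\lambda$-function}, Algebra Number Theory \textbf{8} (2014), 2009--2026; arXiv:1408.6506.

\bibitem[FP12]{FP} K. Ford and P. Pollack, \emph{On common values of $\phi(n)$ and $\sigma(m)$, II}, Algebra Number Theory \textbf{6} (2012), 1669--1696.

\bibitem[FL07]{FL} J.~B. Friedlander and F. Luca, \emph{On the value set of the Carmichael $\lambda$-function}, J. Aust. Math. Soc. \textbf{82} (2007), 123--131.

\bibitem[HR74]{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, London, 1974.

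\bibitem[Har60]{Ha} T.~E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem[Hug26]{Hu} S.~D. Hughes, \emph{Two-point Chowla and multiplicative functions at shifted primes}, preprint (2026), arXiv:2612.15815.

\bibitem[LWW26]{LWW} G. L\"u, Z. Wang and J. Wu, \emph{On the Hardy--Littlewood--Chowla conjecture}, preprint (2026), arXiv:2610.20242.

\bibitem[LPP15]{LPP} F. Luca, A. Pizarro-Madariaga and C. Pomerance, \emph{On the counting function of irregular primes}, Indag. Math. \textbf{26} (2015), 147--161.

\bibitem[LP14]{LP} F. Luca and C. Pomerance, \emph{On the range of Carmichael's universal-exponent function}, Acta Arith. \textbf{162} (2014), 289--308.

\bibitem[MP88]{MP} H. Maier and C. Pomerance, \emph{On the number of distinct values of Euler's $\phi$-function}, Acta Arith. \textbf{49} (1988), 263--275.

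\bibitem[MT84]{MT} H. Maier and G. Tenenbaum, \emph{On the set of divisors of an integer}, Invent. Math. \textbf{76} (1984), 121--128.

\bibitem[Ope26a]{OA1} OpenAI, \emph{An asymptotic formula for the number of totients}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Ope26b]{OA2} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Pil29]{Pi} S.~S. Pillai, \emph{On some functions connected with $\phi(n)$}, Bull. Amer. Math. Soc. \textbf{35} (1929), 832--836.

\bibitem[Pol20]{Po} P. Pollack, \emph{Nonnegative multiplicative functions on sifted sets, and the square roots of $-1$ modulo shifted primes}, Glasg. Math. J. \textbf{62} (2020), 187--199.

\end{thebibliography}
\end{document}
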